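\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sm}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[The finite-order test in higher order]{The finite-order integrability test for \\ higher-order difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following Ablowitz, Halburd and Herbst, and Halburd and Korhonen, the existence of a meromorphic solution of finite order is used as a test for the integrability of a difference equation. The solution is required to grow faster than the coefficients and to satisfy no equation of lower order.

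We prove that this one-solution test fails in every order $d \geq 4$: there are birational equations of positive algebraic entropy with such a solution, and its characteristic can exceed $\log r$ by an arbitrarily slowly growing factor. We determine exactly which monomial equations can pass the test. For arbitrary rational systems we prove a conclusion that does hold in all orders, namely that the maximum of the dynamical degrees is attained at least twice.
\end{abstract}

\maketitle

\section{Introduction}

Ablowitz, Halburd and Herbst~\cite{ahh} proposed the existence of sufficiently many meromorphic solutions of finite order as the Painlev\'e property for difference equations. Halburd and Korhonen~\cite{hk} found that, in a basic class of equations, a single solution already forces integrability, and they put forward the existence of such a solution as an indicator of integrable equations. If integrability is measured by the algebraic entropy of Bellon and Viallet~\cite{bv}, the validity of this test is the following question. The wording is ours, and the terms are defined in~\ref{notat} and~\ref{degrees}.

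\begin{quest} \label{question}
Suppose that the equation
\begin{equation} \label{scalar}
w(z+d) = R\big(z, w(z), \ldots, w(z+d-1)\big),
\end{equation}
with $R$ meromorphic in $z$ and rational in the other variables, has an admissible, non-degenerate meromorphic solution of finite order. Must its algebraic entropy vanish?
\end{quest}

For $d = 1$ the answer is yes, by Yanagihara's difference analog~\cite{yanagihara} of Malmquist's theorem. For $w(z+1) + w(z-1) = R(z,w(z))$, with arbitrary small meromorphic coefficients, it is proved in~\cite{hk} that either the solution satisfies a difference Riccati equation, or the equation reduces to one of a list of Painlev\'e and linear equations. Further classes of orders one and two are treated in~\cite{ronkainen,zk}. In higher order there are bounds on the degree of $R$ for equations of special shapes~\cite{hklrt}, but these do not decide Question~\ref{question}.

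We answer the question in the negative for every $d \geq 4$.

\subsection{Notation} \label{notat}
Let $\M$ be the field of meromorphic functions on $\C$, and let $(\sigma g)(z) = g(z+1)$. We write $T(r,g)$ for the Nevanlinna characteristic, and $T(r,y) := \sum_j T(r,y_j)$ for $y \in \M^d$. An \emph{exceptional set} is a subset of $[1,\infty)$ of finite logarithmic measure. As in~\cite{hk}, the field $\Sm(y)$ of \emph{small functions} consists of those $c \in \M$ for which $T(r,c) = o(T(r,y))$ as $r \to \infty$ outside an exceptional set.

We consider systems
\begin{equation} \label{system}
\sigma y = F(y), \qquad F \in \M(x_1,\ldots,x_d)^d,
\end{equation}
where $F$ is dominant. Equation~(\ref{scalar}) is viewed as a system for $y = (w,\sigma w,\ldots,\sigma^{d-1}w)$. A solution $y \in \M^d$ is \emph{admissible} if it is not rational and the coefficients of $F$ lie in $\Sm(y)$. It is \emph{non-degenerate} if $y_1,\ldots,y_d$ are algebraically independent over $\Sm(y)$. For~(\ref{scalar}), this says that $w$ satisfies no algebraic difference equation of order less than $d$ with small coefficients. In particular it excludes the Riccati solutions mentioned above.

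Two standard facts will be used throughout; see~\cite[\S 2.2 and Lemma 2.1]{hk}. For a non-constant $g \in \M$ and a fixed $m \in \Z$,
\begin{equation} \label{shift}
T(r,\sigma^m g) \leq 2\,T(r+|m|,g) + O(1).
\end{equation}
If $g$ has finite order, then moreover
\begin{equation} \label{slow}
T(r+|m|,g) \leq 2\,T(r,g) \quad \textrm{outside an exceptional set.}
\end{equation}
It follows that $\sigma\Sm(y) = \Sm(y)$ when $y$ has finite order, and that in the scalar case we then have $\Sm(y) = \Sm(w)$.

\subsection{The dynamical degrees} \label{degrees}
Let $\sigma$ act on $F$ through its coefficients, and put $F^{(n)} := (\sigma^{n-1}F) \circ \cdots \circ (\sigma F) \circ F$. For a dominant rational self-map $G$ of $\proj^d$, let $\deg_i G$ be the intersection number $H_0^{d-i} H_1^{i}$ on its graph, where $H_0$ and $H_1$ are the hyperplane classes of the source and the target. These numbers are unchanged by $\sigma$, and $\deg_i (G \circ G') \leq \binom{d}{i} \deg_i G \deg_i G'$ by~\cite[Corollary 1.3]{jl}. Hence the \emph{dynamical degrees}
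$$
\lambda_i := \lim_{n \to \infty} (\deg_i F^{(n)})^{1/n} \geq 1, \qquad 0 \leq i \leq d,
$$
exist. Their general theory in this twisted setting is developed by Abboud and Xie~\cite{ax}. The \emph{algebraic entropy} is $\log \lambda_1$.

\subsection{Monomial equations}
For $P = \sum p_j x^j \in \Z[x^{\pm 1}]$ and $g \in \M^{\times}$, write $g^P := \prod_j (\sigma^j g)^{p_j}$. Let $\chi \in \Z[x]$ be monic of degree $d \geq 1$, with $\chi(0) \neq 0$, and let $s \in \M^{\times}$. Then
\begin{equation} \label{monomial}
w^{\chi} = s
\end{equation}
is an equation of the form~(\ref{scalar}). It is birational if $\chi(0) = \pm 1$.

The components of $F^{(n)}$ are Laurent monomials with non-zero coefficients. Their exponent matrix is $M^n$, where $M$ is the companion matrix of $\chi$. Thus $\deg_1 F^{(n)} \asymp \|M^n\|$ (cf.~\cite{hp}), and for every $s$,
\begin{equation} \label{entropy}
\lambda_1 = \max \{ |\alpha| : \chi(\alpha) = 0 \}.
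\end{equation}

\subsection{The main results}
Let $\beta = 1.722\ldots$ be the largest root of the Salem polynomial $\chi_0 := x^4 - x^3 - x^2 - x + 1$.

\begin{thm} \label{main}
Let $\psi : [1,\infty) \to (0,\infty)$ be non-decreasing and unbounded. There exist $s, w \in \M^{\times}$ satisfying the birational equation
\begin{equation} \label{salemeq}
w(z+4)\,w(z) = s(z)\,w(z+1)\,w(z+2)\,w(z+3),
\end{equation}
of algebraic entropy $\log \beta > 0$, with the following properties.
\begin{itemize}
\item[(i)] The function $w$ is transcendental of order zero, and $T(r,w) = o(\psi(r) \log r)$.
\item[(ii)] It is admissible. Indeed $T(r,s) = o(T(r,w))$, with no exceptional set.
\item[(iii)] It is non-degenerate. More strongly, for every $g$ in the field $\Sm(w)(w,\sigma w,\sigma^2 w,\sigma^3 w)$ but not in $\Sm(w)$, the functions $g, \sigma g, \sigma^2 g, \sigma^3 g$ are algebraically independent over $\Sm(w)$.
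\end{itemize}
\end{thm}

By (iii), the slow growth of $w$ cannot be attributed to an integrable equation of lower order for some rational combination of its shifts. The theorem is a refinement of one case of the following classification.

\begin{thm} \label{class}
Let $\chi \in \Z[x]$ be monic and non-constant, with $\chi(0) \neq 0$. The following are equivalent.
\begin{itemize}
\item[(a)] For some $s \in \M^{\times}$, equation~(\ref{monomial}) has an admissible, non-degenerate solution of finite order.
\item[(b)] The polynomial $\chi$ is squarefree, and each of its irreducible factors over $\Q$ has a root on the unit circle.
\end{itemize}
When they hold, the solution can be chosen to satisfy (i) and (ii) of Theorem~\ref{main}.
\end{thm}

Taking $\chi = \chi_0$ for $d = 4$, and $\chi = (x^{d-4}-1)\chi_0$ for $d > 4$, we obtain our answer from~(\ref{entropy}).

\begin{corol} \label{allorders}
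Question~\ref{question} has a negative answer for birational equations of every order $d \geq 4$.
\end{corol}

The roots on the unit circle reflect a constraint which is valid for all systems. The map $F$ is called \emph{cohomologically hyperbolic} if one dynamical degree $\lambda_p$ strictly exceeds all the others. In that case we put $\nu := \lambda_p / \max_{i \neq p} \lambda_i > 1$.

\begin{thm} \label{growth}
Suppose that $F$ is cohomologically hyperbolic.
\begin{itemize}
\item[(i)] The system~(\ref{system}) has no admissible, non-degenerate solution of finite order.
\item[(ii)] If $F$ has coefficients in $\C(z)$, then every solution $y \in \M^d$ whose components are algebraically independent over $\C(z)$ satisfies
$$
\liminf_{r \to \infty} \frac{\log T(r,y)}{r} \geq \log \nu.
$$
\end{itemize}
\end{thm}

The solution $\exp(2^z)$ of $\sigma y = y^2$ attains the bound in (ii). The proof carries over to difference equations the positivity argument behind Xie's recursive inequalities~\cite{xie}, which was applied to heights by Matsuzawa and Xie~\cite{mx}; see also Matsuzawa and Wang~\cite{mw}. We phrase it through auxiliary polynomials in the coordinates of a point and of its iterates, a device used for lower bounds on heights by Dimitrov~\cite{dimitrov}.

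\subsection{Further problems}
Our counterexamples concern the one-solution test with small meromorphic coefficients, which is the setting of~\cite{hk}. They do not contradict the version of~\cite{ahh} that asks for many solutions. In fact the function $w$ of Theorem~\ref{main} is the only non-zero solution of finite order of its equation (see~\ref{ratcoef}).

We leave two cases of Question~\ref{question} undecided. The first is that of coefficients in $\C(z)$. Our coefficient $s$ can grow arbitrarily slowly for a transcendental function, but Proposition~\ref{rational} shows that it cannot be rational. The second is that of order three. A birational system with $d \leq 2$ and positive entropy is cohomologically hyperbolic, since $\lambda_0 = \lambda_d = 1$. By Theorem~\ref{growth}, the least order of a birational counterexample is therefore three or four.

\section{An estimate for rounded recurrence sequences} \label{rounding}

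From here through~\ref{suff} we assume that $\chi = \sum_{j=0}^d c_j x^j$ satisfies condition (b) of Theorem~\ref{class}. A Laurent polynomial $P = \sum p_j x^j$ acts on sequences $a : \Z \to \C$ by $(Pa)(n) := \sum_j p_j\, a(n+j)$. If $a(n) = \ord_{z_0+n} g$, then
\begin{equation} \label{orders}
\ord_{z_0+n} (g^P) = (Pa)(n).
\end{equation}
We therefore look for large integer sequences $a$ for which $\chi a$ is bounded. We obtain them by rounding a slowly modulated real solution of the recurrence. Sequences of this kind are familiar from the theory of Salem numbers~\cite{salem} and of non-expansive toral automorphisms~\cite{ls}.

Call $n \in \Z$ an \emph{$\epsilon$-period} of a sequence $\xi$ if $\sup_{i \in \Z} |\xi(n+i) - \xi(i)| \leq \epsilon$.

\begin{lemma} \label{central}
There is a sequence $\xi : \Z \to [-1,1]$ such that:
\begin{itemize}
\item[(i)] $\chi \xi = 0$;
\item[(ii)] $\xi(0), \ldots, \xi(d-1)$ are linearly independent over $\Q$;
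\item[(iii)] for every $\epsilon > 0$, every sufficiently long interval contains an $\epsilon$-period of $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_u$ be the roots of $\chi$ on the unit circle. Let $W$ be the real span of the sequences $\mathrm{Re}\,\alpha_k^n$ and $\mathrm{Im}\,\alpha_k^n$. Every element of $W$ is bounded and satisfies (i). It also satisfies (iii). Indeed, translation by $(\alpha_1,\ldots,\alpha_u)$ is minimal on the compact group which this point generates, so its return times to any neighborhood of the identity have bounded gaps.

Let $P \in \Z[x]$ be non-zero of degree less than $d$. As $\chi$ is squarefree, one of its irreducible factors does not divide $P$. Hence $P(\alpha_k) \neq 0$ for some $k$, and the linear form $\xi \mapsto (P\xi)(0)$ is non-zero on $W$. Countably many hyperplanes do not cover $W$. We choose $\xi$ outside the kernels of all these forms, and rescale it.
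\end{proof}

Fix such a $\xi$. For an integer $\ell \geq 1$, define
$$
\theta_{\ell}(n) := \max(0, \ell - |n|), \qquad a_{\ell}(n) := \lfloor \theta_{\ell}(n) \xi(n) \rfloor.
$$
Since $\theta_{\ell}$ is $1$-Lipschitz, we have for all $n, i \in \Z$
\begin{equation} \label{lip}
|a_{\ell}(n+i) - \theta_{\ell}(n)\xi(n+i)| \leq |i| + 1.
\end{equation}

\begin{lemma} \label{blocks}
The sequence $a_{\ell}$ is supported in $|n| < \ell$, and
$$
\sum_n |a_{\ell}(n)| \leq 2\ell^2, \qquad \sum_n |(\chi a_{\ell})(n)| \ll \ell.
$$
For all large $\ell$ we also have $\sum_n |a_{\ell}(n)| \gg \ell^2$.
\end{lemma}

\begin{proof}
The first bound follows from $|a_{\ell}(n)| \leq \ell$. By~(\ref{lip}) and $\chi\xi = 0$, we have $|(\chi a_{\ell})(n)| \leq \sum_j (j+1)|c_j|$. The sequence $\chi a_{\ell}$ has at most $2\ell + d$ non-zero terms, which gives the second bound.

For the last one, note that $\xi(0) \neq 0$, and take $\epsilon = |\xi(0)|/2$. For large $\ell$ there are $\gg \ell$ $\epsilon$-periods $n$ with $|n| \leq \ell/2$. At each of them $|a_{\ell}(n)| \geq \ell|\xi(0)|/4 - 1$.
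\end{proof}

\section{The construction of the solution} \label{construction}

\subsection{The product}
Choose real numbers $t_{\ell}$ with
\begin{equation} \label{choice}
t_1 \geq 4, \qquad t_{\ell+1} \geq 4t_{\ell}, \qquad \psi(t_{\ell}) \geq \ell^4,
\end{equation}
and put $z_{\ell,n} := n + t_{\ell}\sqrt{-1}$ for $n \in \Z$. These points are distinct. We have $|z_{\ell,n}| \geq t_{\ell}$ always, and $|z_{\ell,n}| \leq 2t_{\ell}$ if $|n| \leq \ell$. Since $\sum \ell^2/t_{\ell} < \infty$, we may define
\begin{equation} \label{product}
w(z) := \prod_{\ell \geq 1} \, \prod_{|n| < \ell} \Big( 1 - \frac{z}{z_{\ell,n}} \Big)^{a_{\ell}(n)}, \qquad s := w^{\chi}.
\end{equation}
Thus $w$ is a quotient of two canonical products of genus zero, and it solves~(\ref{monomial}). We shall compare the characteristics of $w$ and $s$ with
$$
\Phi(r) := \sum_{\ell \geq 1} \ell^2 \log (1 + r/t_{\ell}).
$$

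Clearly $\Phi(r)/\log r \to \infty$. Let $J = J(r)$ be the number of $\ell$ with $t_{\ell} \leq r$, and assume $J \geq 2$. The terms with $\ell > J$ contribute to $\Phi(r)$ at most
\begin{equation} \label{tail}
\sum_{i \geq 1} (J+i)^2\, 4^{1-i} \ll J^2.
\end{equation}
Hence $\Phi(r) \ll J^3 \log r$. By~(\ref{choice}) we have $J \leq \log r$ and $J^4 \leq \psi(r)$, so that
\begin{equation} \label{phisize}
\Phi(r) \ll (\log r)^4, \qquad \Phi(r) = o(\psi(r)\log r).
\end{equation}

\subsection{The upper bounds}
We bound the characteristic of each canonical product by the logarithm of its maximum modulus. Lemma~\ref{blocks} then gives
\begin{equation} \label{upper}
T(r,w) \leq 2\Phi(r) + O(1).
\end{equation}
So $w$ has order zero, and by~(\ref{shift}) so does $s$.

By~(\ref{orders}), the function $s$ has order $(\chi a_{\ell})(n)$ at $z_{\ell,n}$, and it has no other zeros or poles. By Hadamard's theorem it is a constant multiple of the corresponding quotient of canonical products. The same estimate now gives, for every fixed $L \geq 1$,
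$$
T(r,s) \ll 1 + \sum_{\ell \geq 1} \ell \log(1 + r/t_{\ell}) \leq \frac{\Phi(r)}{L} + O_L(\log r).
$$
Therefore
\begin{equation} \label{ssmall}
T(r,s) = o(\Phi(r)).
\end{equation}

\subsection{The lower bound}

\begin{lemma} \label{counting}
Let $C \subset \M^{\times}$ be finite, and let $\eta > 0$. Suppose that for all large $\ell$,
$$
\sum_{g \in C} \, \sum_{|n| \leq \ell} |\ord_{z_{\ell,n}} g| \geq \eta \ell^2.
$$
Then $\sum_{g \in C} T(r,g) \gg \Phi(r)$ for all large $r$.
\end{lemma}

\begin{proof}
Put $\Psi(r) := \sum_{\ell} \ell^2 \log^+ (r/(2t_{\ell}))$. By the first main theorem,
$$
2\sum_{g \in C} T(r,g) + O(1) \geq \sum_{g \in C} \big( N(r,g) + N(r,1/g) \big) \geq \eta \Psi(r) - O(\log r).
$$
As $\Phi(r)/\log r \to \infty$, it suffices to check that $\Phi(r) \ll \Psi(r)$ when $J \geq 2$.

For $\ell < J$ we have $r/t_{\ell} \geq 4$, and so $\log(1 + r/t_{\ell}) \leq 3\log(r/(2t_{\ell}))$. The term of $\Phi(r)$ with $\ell = J$ is at most four times the preceding term. The remaining terms are handled by~(\ref{tail}), since $\Psi(r) \geq (J-1)^2 \log 2$.
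\end{proof}

By Lemma~\ref{blocks}, this applies to $C = \{w\}$. Together with~(\ref{upper}), it gives
\begin{equation} \label{exact}
T(r,w) \asymp \Phi(r).
\end{equation}
In particular $w$ is transcendental. Properties (i) and (ii) of Theorem~\ref{main} now follow from (\ref{phisize}), (\ref{ssmall}) and~(\ref{exact}).

\section{The valuation and conclusion \\ of the proofs of Theorems~\ref{main} and~\ref{class}}

\subsection{The valuation}
A small function may have zeros and poles at the points $z_{\ell,n}$. We select points at which these are negligible. For a finite set $C \subset \Sm(w)^{\times}$ and $\epsilon > 0$, let $\Lambda(C,\epsilon)$ be the set of pairs $(\ell,n)$ such that
\begin{itemize}
\item $\ell > 1/\epsilon$ and $|n| \leq \ell/2$;
\item $n$ is an $\epsilon$-period of $\xi$;
\item $|\ord_{z_{\ell,n}} c| \leq \epsilon \ell$ for all $c \in C$.
\end{itemize}

\begin{lemma}
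The set $\Lambda(C,\epsilon)$ is non-empty.
\end{lemma}

\begin{proof}
For every large $\ell$, there are $\gg_{\epsilon} \ell$ values of $n$ satisfying the first two conditions. If the third failed at all of them, Lemma~\ref{counting} would apply to $C$. With~(\ref{exact}), it would give $\sum_{c \in C} T(r,c) \gg T(r,w)$ for all large $r$. This contradicts $C \subset \Sm(w)$.
\end{proof}

The intersection of two of these sets contains a third. They therefore all belong to some ultrafilter $\mathcal{U}$ on the set of pairs $(\ell,n)$ with $|n| \leq \ell/2$. On that set $\theta_{\ell}(n) \geq \ell/2$. For $g \in \M^{\times}$ we define
$$
v(g) := \lim_{\mathcal{U}} \frac{\ord_{z_{\ell,n}} g}{\theta_{\ell}(n)} \in [-\infty,+\infty].
$$
The function $\sigma^i w$ has order $a_{\ell}(n+i)$ at $z_{\ell,n}$. So~(\ref{lip}) and the choice of $\mathcal{U}$ give
\begin{equation} \label{values}
v(c) = 0 \quad (c \in \Sm(w)^{\times}), \qquad v(\sigma^i w) = \xi(i) \quad (i \in \Z).
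\end{equation}

The functions with finite value form a multiplicative group, on which $v$ is a homomorphism. Suppose that $g_1,\ldots,g_N$ lie in this group, and that $v(g_1) < v(g_j)$ for all $j > 1$. On a set belonging to $\mathcal{U}$, the order of $g_1$ at $z_{\ell,n}$ is then smaller than that of every other $g_j$. Hence
\begin{equation} \label{ultra}
g_1 + \cdots + g_N \neq 0 \quad \textrm{and} \quad v(g_1 + \cdots + g_N) = v(g_1).
\end{equation}

\begin{lemma} \label{indep}
Functions whose values under $v$ are finite and linearly independent over $\Q$ are algebraically independent over $\Sm(w)$.
\end{lemma}

\begin{proof}
Evaluate a non-zero polynomial over $\Sm(w)$ at these functions. Its terms have pairwise distinct values, so~(\ref{ultra}) applies.
\end{proof}

\subsection{Sufficiency in Theorem~\ref{class}} \label{suff}
By~(\ref{values}) and Lemmas~\ref{central}~(ii) and~\ref{indep}, the functions $w, \sigma w, \ldots, \sigma^{d-1}w$ are algebraically independent over $\Sm(w)$. Together with section~\ref{construction}, this proves that (b) implies (a), as well as the last assertion of Theorem~\ref{class}.

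\subsection{Necessity in Theorem~\ref{class}}
Now let $\chi$ be any monic non-constant polynomial in $\Z[x]$ with $\chi(0) \neq 0$, and let $w$ be any admissible solution of~(\ref{monomial}) of finite order. Let $\chi_*$ be the product of the distinct monic irreducible factors of $\chi$ that have a root on the unit circle. We claim that
\begin{equation} \label{claim}
w^{\chi_*} \in \Sm(w).
\end{equation}
If (b) fails, then $\deg \chi_* < \deg \chi$, and~(\ref{claim}) shows that $w$ is degenerate. So the claim will finish the proof.

Embed $\R[x^{\pm 1}]$ in $\ell^1(\Z)$ by taking coefficients. A continuous linear form on $\ell^1(\Z)$ is given on Laurent polynomials by $P \mapsto (Pa)(0)$, for a bounded sequence $a$. It vanishes on the ideal $(\chi)$ exactly when $\chi a = 0$. A solution of this recurrence that is bounded on all of $\Z$ is a linear combination of the sequences $\alpha^n$ with $\chi(\alpha) = 0$ and $|\alpha| = 1$. It therefore satisfies $\chi_* a = 0$. By the Hahn--Banach theorem, $\chi_*$ lies in the closure of $\chi\R[x^{\pm 1}]$, which is also the closure of $\chi\Q[x^{\pm 1}]$.

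Given $\epsilon > 0$, we thus find an integer $N \geq 1$ and $P, Q \in \Z[x^{\pm 1}]$ with
$$
N\chi_* = P\chi + Q, \qquad \|Q\|_1 \leq \epsilon N.
$$
Then $(w^{\chi_*})^N = s^P w^Q$, and $s^P \in \Sm(w)$. By~(\ref{shift}) and~(\ref{slow}), we have $T(r,w^Q) \leq 4\epsilon N\, T(r,w) + O(1)$ outside an exceptional set. Hence
$$
T(r,w^{\chi_*}) \leq 5\epsilon\, T(r,w)
$$
outside an exceptional set $E_{\epsilon}$. Choose $r_k$ so that $E_{1/k} \cap [r_k,\infty)$ has logarithmic measure at most $2^{-k}$. The union of these sets is exceptional, and outside it $T(r,w^{\chi_*}) = o(T(r,w))$. This proves~(\ref{claim}), and Theorem~\ref{class}. \qed

\subsection{Conclusion of the proof of Theorem~\ref{main}}
The equation $\chi_0(x) = 0$ is equivalent to $x + x^{-1} = (1 \pm \sqrt{13})/2$. Its roots are therefore $\beta$, $\beta^{-1}$, and a non-real pair on the unit circle. The minimal polynomial of the unit $\beta$ has constant term $\pm 1$, so it also vanishes at $\beta^{-1}$. Since $\beta + \beta^{-1} \notin \Q$, it vanishes at the non-real pair too. Thus $\chi_0$ is irreducible and satisfies (b). For every $k \geq 1$, the number $\beta^k$ has degree four, because no other root of $\chi_0$ has modulus $\beta$.

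Apply the construction~(\ref{product}) to $\chi = \chi_0$. Only the strong form of (iii) remains to be proved. Write $\Sm = \Sm(w)$ and $y = (w,\ldots,\sigma^3 w)$, and put $\omega_k := (\xi(k),\ldots,\xi(k+3))$.

Let $g = P(y)/Q(y) \notin \Sm$, with polynomials $P$ and $Q$ over $\Sm$. Among the exponents $e \in \Z^4$ occurring in $P$, a unique one minimizes $\langle e,\omega_0 \rangle$. Call it $e_P$, and define $e_Q$ likewise. If $e_P = e_Q$, we subtract from $g$ the element of $\Sm$ that cancels this monomial in the numerator. This does not affect the assertion, so we may assume that $e := e_P - e_Q$ is non-zero.

The shifts of the coefficients of $P$ and $Q$ lie in $\Sm$. If $\omega_k$ is close enough to $\omega_0$, then $e_P$ and $e_Q$ are still the unique minimizers for $\omega_k$. In that case~(\ref{values}) and~(\ref{ultra}) give
\begin{equation} \label{shiftval}
v(\sigma^k g) = \langle e,\omega_k \rangle.
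\end{equation}
Let $k \geq 1$ be an $\epsilon$-period of $\xi$, with $\epsilon$ so small that~(\ref{shiftval}) holds for each of $0, k, 2k, 3k$.

By Lemma~\ref{central}~(i) and~(ii), the rule $\iota(H(\beta)) := (H\xi)(0)$, for $H \in \Q[x]$, defines an injective $\Q$-linear map $\iota : \Q(\beta) \to \R$. Put $\gamma := \sum_{i=0}^3 e_i\beta^i \neq 0$. Then~(\ref{shiftval}) reads
$$
v(\sigma^{jk} g) = \iota(\gamma\beta^{jk}), \qquad j = 0,1,2,3.
$$
These four numbers are linearly independent over $\Q$, since $\beta^k$ has degree four. By Lemma~\ref{indep}, the field $\Sm(g,\sigma g,\sigma^2 g,\ldots)$ has transcendence degree at least four over $\Sm$.

Suppose that $\sigma^j g$ were algebraic over $\Sm(g,\ldots,\sigma^{j-1}g)$ for some $j \leq 3$. Applying $\sigma$ repeatedly, we would find that all later shifts of $g$ are algebraic over the same field. The transcendence degree would then be at most $j$, a contradiction. \qed

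\section{The auxiliary construction \\ and the proof of Theorem~\ref{growth}}

\subsection{Two inequalities}
We use the following results on nef divisors on an irreducible projective variety of dimension $d$ over an algebraically closed field. Siu's criterion~\cite[Theorem 2.2.15]{laz} states that $A - B$ is big if $A$ and $B$ are nef and $A^d > d\,A^{d-1}B$. The reverse Khovanskii--Teissier inequality of Jiang and Li~\cite[Theorem 3.5]{jl} states that, for nef $L, B_1, \ldots, B_d$ and $0 \leq i \leq d$,
\begin{equation} \label{rkt}
(L^d)(B_1 \cdots B_d) \leq \binom{d}{i} (B_1 \cdots B_i L^{d-i})(L^i B_{i+1} \cdots B_d).
\end{equation}
(The cases $i = 0$ and $i = d$ are trivial.)

\subsection{The auxiliary polynomials}
Let $F$ be cohomologically hyperbolic. Let $K \subset \M$ be the field generated over $\C$ by all shifts of the coefficients of $F$. Fix $\nu_-$ with $1 < \nu_- < \nu$, and put $b = b(m) := \lceil \nu_-^m \rceil$.

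\begin{lemma} \label{aux}
For every large $m$ there are an integer $N \geq 1$ and polynomials $G_0,\ldots,G_d \in K[\mathbf{x},\mathbf{x}']$, of degree at most $N$ in each of the two sets of $d$ variables, such that $G_0(\mathbf{x},F^{(2m)}(\mathbf{x})) \neq 0$ and
\begin{equation} \label{identity}
F^{(m)}_j(\mathbf{x})^{Nb} = \frac{G_j(\mathbf{x},F^{(2m)}(\mathbf{x}))}{G_0(\mathbf{x},F^{(2m)}(\mathbf{x}))}, \qquad j = 1,\ldots,d.
\end{equation}
\end{lemma}

\begin{proof}
We are asking for a solution of a $K$-linear system at which a certain $K$-linear map does not vanish. It is therefore enough to find one over $\bar{K}$.

Let $Z \subset (\proj^d)^3$ be the closure of the set of points $(\mathbf{x},F^{(m)}(\mathbf{x}),F^{(2m)}(\mathbf{x}))$. Let $L_0, L_1, L_2$ be the three hyperplane classes on $Z$, and put $A := L_0 + L_2$. Write $\delta_i(n) := \deg_i F^{(n)}$. Since $F^{(2m)} = (\sigma^m F^{(m)}) \circ F^{(m)}$, the projection formula gives
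$$
L_1^i L_0^{d-i} = \delta_i(m), \qquad L_2^i L_0^{d-i} = \delta_i(2m), \qquad L_2^i L_1^{d-i} = (L_1^d)\,\delta_i(m).
$$
In particular $A^d \geq \delta_p(2m)$. Applying~(\ref{rkt}) with $L = L_1$, we get
$$
L_2^i L_1 L_0^{d-1-i} \leq \binom{d}{i}\, \delta_i(m)\, \delta_{i+1}(m), \qquad 0 \leq i < d.
$$
Now $\lambda_i\lambda_{i+1} \leq \lambda_p^2/\nu$ for all $i$. Expanding $A^{d-1}$, we conclude that
$$
\frac{A^{d-1}L_1}{A^d} \leq (\nu^{-1} + o(1))^m.
$$
By Siu's criterion, $A - bL_1$ is big for all large $m$. Fix such an $m$.

Let $V_N \subset H^0(Z,NA)$ be the space of restrictions of forms of bidegree $(N,N)$ on the two outer factors. The variety $Z$ maps birationally onto the graph of $F^{(2m)}$, which has degree $A^d$ in the Segre embedding. Hence $\dim V_N = A^d N^d/d! + O(N^{d-1})$. As $A$ is nef, $h^0(Z,NA)$ has the same expansion~\cite[Corollary 1.4.41]{laz}. So $V_N$ has codimension $O(N^{d-1})$ in $H^0(Z,NA)$.

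Let $X_0,\ldots,X_d$ be the homogeneous coordinates of the middle factor. For $\tau \in H^0(Z,N(A - bL_1))$, the requirements
$$
\tau X_j^{Nb} \in V_N, \qquad j = 0,\ldots,d,
$$
amount to $O(N^{d-1})$ linear conditions. By bigness, the number of unknowns is $\gg N^d$ for infinitely many $N$. So for some $N$ there is a solution $\tau \neq 0$. We take for $G_j$ the dehomogenization of a form restricting to $\tau X_j^{Nb}$.
\end{proof}

\subsection{Comparison of characteristics}
Let $y$ be a solution of~(\ref{system}) whose components are algebraically independent over $K$. Substitution of $y$ embeds $K(\mathbf{x})$ in $\M$ and sends $F^{(n)}$ to $\sigma^n y$. With $Y := \sigma^m y$, the identity~(\ref{identity}) becomes an equality of holomorphic curves in $\proj^d$:
\begin{equation} \label{curves}
[1 : Y_1^{Nb} : \cdots : Y_d^{Nb}] = \big[ G_j(\sigma^{-m}Y,\sigma^m Y) \big]_{0 \leq j \leq d}.
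\end{equation}

For a tuple $u$ of meromorphic functions, let $T_*(r,u)$ be the Cartan characteristic of $[1:u]$. Up to a constant, it is the mean of $\log\max_j |\tilde{u}_j|$ over $|z| = r$, where $\tilde{u}$ represents $[1:u]$ by entire functions without common zeros. By Jensen's formula, any other entire representation gives an upper bound for $T_*(r,u)$, again up to a constant. We have
$$
\max_j T(r,u_j) - O(1) \leq T_*(r,u) \leq T(r,u) + O(1).
$$

Let $c$ be the tuple of all coefficients of the $G_j$. Substitute reduced representations of $c$, $\sigma^{-m}Y$ and $\sigma^m Y$ into the homogenized right-hand side of~(\ref{curves}). This produces an entire representation of the left-hand side, and so
$$
Nb\,T_*(r,Y) \leq N\,T_*(r,\sigma^{-m}Y) + N\,T_*(r,\sigma^m Y) + T_*(r,c) + O(1).
$$
Using~(\ref{shift}), we arrive at
\begin{equation} \label{key}
b\,T(r,Y) \leq 4d\,T(r+m,Y) + d\,T(r,c) + O(1).
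\end{equation}

\subsection{Conclusion}
Suppose that $y$ is admissible, non-degenerate and of finite order. Then $K \subset \Sm(y)$, so~(\ref{key}) applies. By~(\ref{shift}) and~(\ref{slow}), we have $T(r+m,Y) \leq 2T(r,Y)$ and $T(r,c) = o(T(r,Y))$ outside an exceptional set. Thus $b \leq 8d$, which is false for large $m$. This proves (i).

In the situation of (ii) we have $K \subset \C(z)$, so $T(r,c) = O(\log r) = o(T(r,Y))$. Hence $T(r+m,Y) \geq \frac{b}{5d}\,T(r,Y)$ for all large $r$. We iterate this inequality, using that $T$ is non-decreasing, and pass from $Y$ to $y$ by~(\ref{shift}). The result is
$$
\liminf_{r \to \infty} \frac{\log T(r,y)}{r} \geq \log \nu_- - \frac{\log (5d)}{m}.
$$
It remains to let $m \to \infty$ and $\nu_- \to \nu$. \qed

\section{Complements}

\subsection{Rational coefficients} \label{ratcoef}
The next result shows that the transcendence of the coefficient is essential to our examples.

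\begin{propo} \label{rational}
Let $\chi \in \Z[x]$ be monic and non-constant, and suppose that no root of $\chi$ is zero or a root of unity. Let $w \in \M^{\times}$ have finite order. If $w^{\chi}$ is rational, then so is $w$. If $w^{\chi} = 1$, then $w$ is constant.
\end{propo}

\begin{proof}
Put $s = w^{\chi}$, fix $z_0 \in \C$, and let $a(n) := \ord_{z_0+n} w$. This sequence grows at most polynomially, because $w$ has finite order. By~(\ref{orders}), we have $(\chi a)(n) = 0$ for large $|n|$. The two series $\sum_{n \geq 0} a(\pm n)X^n$ are therefore rational functions, whose poles lie among the roots of $\chi$ and their inverses. They have integer coefficients and converge in the unit disk. By Fatou's lemma and Kronecker's theorem, their poles are roots of unity. So they have no poles, and $a$ has finite support.

If $s$ has no zero or pole on $z_0 + \Z$, then $\chi a = 0$ identically, which forces $a = 0$. Thus $w$ has finitely many zeros and poles, and it has none if $s = 1$. Write $w = Re^{P}$, with $R$ rational and $P$ a polynomial. Then $\chi(\sigma)P$ is constant. It has the same degree as $P$, since $\chi(1) \neq 0$. So $P$ is constant.
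\end{proof}

If~(\ref{monomial}) has positive entropy, then $\chi = \chi_1\chi_2$ with $\chi_1$ irreducible and not cyclotomic. When $s$ is rational, the proposition shows that $w^{\chi_2}$ is rational for every solution $w$ of finite order. So Question~\ref{question} has a positive answer for monomial equations with rational coefficients.

The proposition also shows that the quotient of two non-zero finite-order solutions of~(\ref{salemeq}) is a constant $\kappa$ with $\kappa^{\chi_0(1)} = 1$. As $\chi_0(1) = -1$, the two solutions coincide.

\subsection{An arithmetic counterpart}
Halburd's Diophantine test~\cite{halburd} replaces the characteristic by the logarithmic height $h$. It too has a one-solution form, established in~\cite{agh} for a class of second-order equations with coefficients rational in $n$. For general coefficient sequences the same obstruction appears.

Take $\xi$ from Lemma~\ref{central} for $\chi_0$, and put $y_n := 2^{\lfloor n\xi(n) \rfloor}$ for $n \geq 0$. As in Lemma~\ref{blocks}, we have
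$$
y_{n+4}\,y_n = s_n\,y_{n+1}\,y_{n+2}\,y_{n+3},
$$
where $s_n$ takes finitely many values, while $h(y_n) \ll n$ and $\sum_{n \leq N} h(y_n) \asymp N^2$. Let $n \to \infty$ through $\epsilon$-periods of $\xi$, with $\epsilon \to 0$. Then $\ord_2(y_{n+i})/n \to \xi(i)$. A non-zero polynomial over $\Q$, evaluated at $(y_n,\ldots,y_{n+3})$, therefore eventually has a unique term of least $2$-adic valuation. Hence this orbit of linear height growth is Zariski-dense, although the entropy is $\log\beta$.

\end{document}
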